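# Sharp convergence rates for piecewise-deterministic Markov processes with place-dependent jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czapla, Horbacz and Wojewódka proved exponential ergodicity of the post-jump chain of a switching piecewise-deterministic process. They assumed a constant jump rate, Lipschitz jump probabilities and a uniform overlap condition. We treat both the chain and the process, allow state-dependent rates, and replace the overlap condition by a necessary and sufficient one. We show that the rate of convergence is the modulus of continuity of the jump law: if states at distance $e^{-t}$ have jump laws at Hellinger distance at most $\varphi(t)$, the rate is $\varphi(ct)$. For log-convex $\varphi$, this holds for all systems exactly when $\int_1^\infty\varphi(t)t^{-1/2}dt<\infty$, and the rate is optimal up to the constant $c$.

## 1. Known results and what is new

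In the model of [1], a point $y$ of a complete separable metric space $(Y,\rho)$ follows one of finitely many semiflows $S_i$. At rate $\lambda$ it jumps to $w_\theta(y)$, where $\theta$ has density $p_\theta(y)$. The next semiflow $S_j$ is then chosen with probability $\pi_{ij}(w_\theta(y))$. We absorb the bounded additive noise of [1] into $\theta$. Later papers allow a rate $\lambda(y)\in[\lambda_0,\lambda_1]\subset(0,\infty)$. The hypotheses are as follows.

* **(A1)** For some $y^*$ and all $i$, $\ \sup_y\int_0^\infty e^{-\lambda_0t}\int\rho(w_\theta(S_i(t,y^*)),y^*)\,p_\theta(S_i(t,y))\,d\theta\,dt<\infty$.
* **(A2)** $\rho(S_i(t,y),S_i(t,y'))\le Le^{\alpha t}\rho(y,y')$. The cited papers also assume a bound comparing different semiflows, which we do not need.
* **(A3)** $\int\rho(w_\theta(y),w_\theta(y'))\,p_\theta(y)\,d\theta\le L_w\rho(y,y')$.
* **(A4)** The maps $\lambda$, $\pi_{ij}$ and $y\mapsto p_\cdot(y)\in L^1(d\theta)$ are Lipschitz.
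* **(A5)** For all $i,i',y,y'$ we have $\sum_j\pi_{ij}(y)\wedge\pi_{i'j}(y')\ge\delta_\pi>0$, and the integral of $p_\theta(y)\wedge p_\theta(y')$ over $\{\theta:\rho(w_\theta(y),w_\theta(y'))\le L_w\rho(y,y')\}$ is at least $\delta_p>0$.

**Results for this model.** The main theorem of [1], based on [5], gives exponential ergodicity of the post-jump chain when $\lambda$ is constant and $LL_w+\alpha/\lambda<1$. The authors ask whether exponential ergodicity passes from the chain to the process.

Czapla and Kubieniec [2] extended the theorem on the chain to variable rates with $LL_w\lambda_1+\alpha<\lambda_0$. Exponential ergodicity of the process was proved in [3] for constant $\lambda$ and constant $\pi_{ij}$. For variable $\lambda$ and $\pi_{ij}$, Czapla [4] proved existence and uniqueness of the stationary law and left exponential ergodicity to future work.

**Results for rougher probabilities.** These concern discrete time. Elton [6] and Oliveira and Souza [7] prove ergodic theorems on proper spaces under Dini conditions.

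More is known for positive $g$-functions, where the state space is a shift and all maps contract uniformly. Square-summable variations give uniqueness [9]; see [11] for a refinement. Bressaud, Fernández and Galves [8] give rates for summable variations. Gallesco and Takahashi [10] give polynomial bounds and an invariance principle in the non-summable regime. For variations $O(n^{-s})$ with $\frac12<s\le1$, their relaxation exponent, which I quote from memory, is $2s-1-\varepsilon$.

**What is new.**

1. The rate of convergence is identified with the Hellinger modulus, for the chain and the process. The rate is optimal, and we determine exactly for which log-convex moduli it holds. The modulus $(\log 1/r)^{-s}$ gives the rate $t^{-s}$ for every $s>\frac12$. To my knowledge this is new for $s\le1$ even for $g$-functions.
2. Under (A1)–(A5), the process is exponentially ergodic with variable $\lambda$ and $\pi_{ij}$. The contraction condition is weaker than that of [2].
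3. Condition (A5) is replaced by one that is necessary and sufficient for convergence of the chain. Convergence of the chain then implies convergence of the process, which answers the question of [1] for contracting systems.
4. The strong law and the functional central limit theorem hold from every initial state, for a class of moduli that includes non-Dini ones.

The use of Hellinger estimates on blocks comes from the $g$-measure literature [9, 10, 11]. The weighted seminorm is that of Hairer and Mattingly [13], and condition (M) below resembles the small-set condition of [14]. The passage to every initial state follows Elton [6]. The main new device is a decomposition of $[0,n)$ into blocks that grow dyadically from both ends.

## 2. Statements

Let $I$ be finite, and let $\rho_i$, $i\in I$, be complete separable metrics on $Y$ with a common topology. On $\mathsf X=Y\times I$ put $d((y,i),(y',i))=\rho_i(y,y')$. Put $d=\infty$ between different modes $i$.

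Let $\mathrm{BL}$ be the set of 1-Lipschitz functions $f$ with $|f|\le1$, and let $d_{FM}(\mu,\nu)=\sup_{f\in \mathrm{BL}}|\mu f-\nu f|$.

Let $S_t(y,i)=(S_i(t,y),i)$ be a semiflow, continuous in $t$. Let $(\Xi,d\xi)$ be a $\sigma$-finite measure space. The process $X(t)$ follows $S_t$ and jumps from $x$ to $w_\xi(x)\in\mathsf X$ with intensity $q(x,\xi)\,d\xi$. Here $w$ and $q$ are jointly measurable, and
$$0<\lambda_0\le\lambda(x):=\int q(x,\xi)\,d\xi\le\lambda_1<\infty .$$
Write $\tau_n$ for the jump times, $\xi_n$ for the marks, $P_t$ for the semigroup, and $P$ for the kernel of $X_n=X(\tau_n)$.

A *modulus* is a nonincreasing function $\varphi:[0,\infty)\to(0,\infty)$ tending to $0$. A map $f$ into a normed space *has modulus* $\varphi$ if $\|f(x)-f(x')\|\le\varphi(t)$ whenever $d(x,x')\le e^{-t}$ and $t\ge0$. We call $\varphi$ *regular* if it is log-convex and
$$\int_1^\infty\varphi(t)\,t^{-1/2}\,dt<\infty. \tag{1}$$
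Examples are $e^{-ct}$, $\exp(-t^b)$ with $0<b<1$, and $(1+t)^{-s}$ with $s>\frac12$. A regular modulus is square integrable, because $\sqrt t\,\varphi(t)$ is bounded.

Fix $y^*\in Y$. Put $x_i^*=(y^*,i)$ and $V(y,i)=\rho_i(y,y^*)$. We use the following conditions.

**(H1)** There are $\alpha_i\in\mathbb R$ and $\kappa>0$ such that, for all $x,x'$ of mode $i$, we have $\lambda(x)\ge\alpha_i+\kappa$ and
$$d(S_tx,S_tx')\le e^{\alpha_it}d(x,x'),\qquad \int d(w_\xi x,w_\xi x')\,q(x,\xi)\,d\xi\le(\lambda(x)-\alpha_i-\kappa)\,d(x,x').$$

**(H2)** For each $i$, the expectation $\mathbb E_xV(w_{\xi_1}(o_i(\tau_1)))$ is bounded over all $x$ of mode $i$. Here either $o_i(t)=S_tx_i^*$ or $o_i(t)\equiv x_i^*$.

**(H3)** The map $x\mapsto\sqrt{q(x,\cdot)}\in L^2(d\xi)$ has modulus $\varphi$.

**(M)** For all $R,r>0$ there are $N\ge1$ and $\delta>0$ with the following property. Whenever $V(x),V(x')\le R$, some coupling of $P^N(x,\cdot)$ and $P^N(x',\cdot)$ gives mass at least $\delta$ to $\{d\le r\}$.

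**Theorem 1.** *Assume (H1)–(H3) with $\int_0^\infty\varphi^2<\infty$.*

*(a) Condition (M) holds if and only if $P$ has an invariant probability $\mu$ such that $d_{FM}(P^n(x,\cdot),\mu)\to0$ uniformly on each set $\{V\le R\}$.*

*(b) Assume (M). Then $\mu$ is unique, $(P_t)$ has a unique invariant probability $\nu$, and $\mu V+\nu V<\infty$. Also $d_{FM}(P_t(x,\cdot),\nu)\to0$ uniformly on each set $\{V\le R\}$. For every $x$ and every bounded continuous $f$, $\mathbb P_x$-almost surely,*
$$\frac1n\sum_{k<n}f(X_k)\to\mu f,\qquad \frac1t\int_0^tf(X(u))\,du\to\nu f .$$

*(c) Assume (M) and let $\varphi$ be regular. There are $C,c>0$ such that, for all $x,n,t$,*
$$d_{FM}(P^n(x,\cdot),\mu)\le C\sqrt{1+V(x)}\;\varphi(cn),\qquad d_{FM}(P_t(x,\cdot),\nu)\le C\sqrt{1+V(x)}\;\varphi(ct).$$
*For $f\in\mathrm{BL}$, the centred sums and integrals in (b) satisfy the functional central limit theorem under every $\mathbb P_x$. The limiting variances, possibly zero, do not depend on $x$.*

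**Corollary 2.** *In the model of Section 1, assume (A1), (A2), (A3), (A5) and*
$$\sup_y\big[\alpha+\lambda(y)(LL_w-1)\big]<0. \tag{2}$$
*Suppose that $\sqrt\lambda$, $\sqrt{\pi_{ij}}$ and $y\mapsto\sqrt{p_\cdot(y)}\in L^2(d\theta)$ have a square-integrable modulus $\varphi$. Then (M) and the conclusions of Theorem 1(b) hold. Those of Theorem 1(c) hold if $\varphi$ is regular. In particular, under (A4) both the chain and the process are exponentially ergodic.*

For constant $\lambda$, condition (2) is the inequality of [1]. In general it follows from the inequality of [2]. The metric $d$ used in the proof dominates the metrics of those papers, so the corollary contains their exponential ergodicity theorems.

**Theorem 3.** *Let $\varphi$ be a log-convex modulus. There are a system on a compact space satisfying (H1)–(H3) and (M), states $x,x'$, and $c_1>0$ such that:*

*(a) $d_{FM}(P^n(x,\cdot),P^n(x',\cdot))\ge c_1\varphi(n)$ and $d_{FM}(P_t(x,\cdot),P_t(x',\cdot))\ge c_1\varphi(t)$ for all $n,t$;*

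*(b) if (1) fails, then $d_{FM}(P^n(x,\cdot),P^n(x',\cdot))$ is not $O(\varphi(cn))$ for any $c>0$.*

### Two preliminary facts

An *enlargement* of $\varphi$ is a function $C(\varphi(ct)+e^{-ct})$ with $C\ge1$ and $0<c\le1$. Finite sums of enlargements, and enlargements of enlargements, are bounded by enlargements. Enlarging preserves square integrability. It also preserves regularity, because sums of log-convex functions are log-convex.

If $\varphi$ is log-convex, then $\varphi(t)\ge\varphi(1)e^{-Kt}$ with $K=\log(\varphi(0)/\varphi(1))$. In that case every enlargement is at most $C'\varphi(c't)$. So we may always replace $\varphi$ by an enlargement in proving Theorem 1.

Second, Kantorovich–Rubinstein duality for $d\wedge1$ gives, for $0<r\le1$,
$$d_{FM}(\mu_1,\mu_2)<r/2\ \Longrightarrow\ \text{some coupling of }\mu_1,\mu_2\text{ gives mass at least }\tfrac12\text{ to }\{d\le r\}. \tag{3}$$

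## 3. Random iterations

In this section $(\mathsf X,d)$ is any complete separable metric space, with $d=\infty$ allowed. Let $(Z,dz)$ be $\sigma$-finite. Let $F:\mathsf X\times Z\to\mathsf X$ be measurable, and let $p(x,z)$ be a jointly measurable family of probability densities. Put
$$Pf(x)=\int f(F(x,z))\,p(x,z)\,dz,\qquad h(x,x')=\big\|\sqrt{p(x,\cdot)}-\sqrt{p(x',\cdot)}\big\|_2 .$$
Assume the following, with $a\in(0,1)$ and $b>0$.

* **(R1)** $\int d(F(x,z),F(x',z))\,p(x,z)\,dz\le a\,d(x,x')$.
* **(R2)** $V:\mathsf X\to[0,\infty)$ is 1-Lipschitz and $PV\le aV+b$.
* **(R3)** $h(x,x')\le\varphi(t)$ whenever $d(x,x')\le e^{-t}$, where $\varphi$ is a square-integrable modulus.

For a sequence $(z_k)$, put $X_0^x=x$ and $X_{k+1}^x=F(X_k^x,z_{k+1})$. Let $\mathbb P_x$ be the law on $Z^{\mathbb N}$ under which $z_{k+1}$ has conditional density $p(X_k^x,\cdot)$. Under $\mathbb P_x$, the sequence $X^x$ is the Markov chain, while $X^{x'}$ is a second path driven by the same $z_k$.

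**Proposition 4.** *Assume (R1)–(R3) and (M). Then $P$ has a unique invariant probability $\mu$, and $\mu V<\infty$.*

*(i) For each uniformly bounded, uniformly equicontinuous family $\mathcal F$ there is a sequence $\varepsilon_n\to0$ such that $|P^nf(x)-\mu f|\le\varepsilon_n\sqrt{1+V(x)}$ for all $f\in\mathcal F$.*

*(ii) If $\varphi$ is regular and the members of $\mathcal F$ have a fixed enlargement of $\varphi$ as modulus, one may take $\varepsilon_n=C\varphi(cn)$.*

*(iii) Let $A$ be bounded and measurable, with $\int|A(x,z)-A(x',z)|\,p(x,z)\,dz\le C_A\,d(x,x')$. Put $\bar A(x)=\int A(x,z)p(x,z)\,dz$ and*
$$\Sigma_n^x=\sum_{k<n}\big(A(X_k^x,z_{k+1})-\mu\bar A\big).$$
*Then $\Sigma_n^x/n\to0$ almost surely under $\mathbb P_x$. If $\varphi$ is regular, $\Sigma^x$ satisfies the functional central limit theorem under $\mathbb P_x$, with variance independent of $x$.*

We may assume that $|f|\le1$ on $\mathcal F$. In (ii), after enlarging $\varphi$, we may assume that every $f\in\mathcal F$ has modulus $\varphi$.

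### Step 1. Hellinger estimates

Write $H(Q,Q')=\|\sqrt{dQ}-\sqrt{dQ'}\|_2\le\sqrt2$. By Cauchy–Schwarz,
$$|Qg-Q'g|\le H(Q,Q')\big(\|g\|_{L^2(Q)}+\|g\|_{L^2(Q')}\big). \tag{4}$$

Let $Q,Q'$ be laws on $Z^n$ given by successive conditional densities. Let $h_k$ be the Hellinger distance between their conditional densities for $z_{k+1}$. Then
$$H(Q,Q')^2\le\tfrac12\sum_{k<n}\big(Qh_k^2+Q'h_k^2\big). \tag{5}$$
To see this, let $L_k,L_k'$ be the densities of the first $k$ coordinates, and put $I_k=\int\sqrt{L_kL_k'}$. Then $H^2=2(1-I_n)$ and
$$I_k-I_{k+1}=\tfrac12\int\sqrt{L_kL_k'}\,h_k^2\le\tfrac14\int(L_k+L_k')\,h_k^2 .$$

Let $H_\ell(x,x')$ be the Hellinger distance between the laws of $(z_1,\dots,z_\ell)$ under $\mathbb P_x$ and $\mathbb P_{x'}$. Suppose $d(x,x')\le e^{-D}$ with $D\ge0$. Write $X_k=X^x_k$, $X_k'=X_k^{x'}$ and $d_k=d(X_k,X_k')$.

Choose $c_0\in(0,\frac12]$ with $a\le e^{-2c_0}$. By (R1), $d_k$ has mean at most $e^{-2c_0(D+k)}$ under both $\mathbb P_x$ and $\mathbb P_{x'}$. So under both laws,
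$$\Pr\big(d_k>e^{-c_0(D+k)}\big)\le e^{-c_0(D+k)}. \tag{6}$$
Put $\chi_1(t)^2=\varphi(c_0t)^2+2e^{-c_0t}$. Then (5) and (6) give
$$H_\ell(x,x')^2\le\sum_{j<\ell}\chi_1(D+j)^2 .$$

Apply this bound to the pair $(X_k,X_k')$, with $c_0(D+k)$ in place of $D$, outside the event in (6). We obtain an enlargement $\chi$ of $\varphi$, independent of $D$, such that
$$\mathbb E_xH_{l-k}(X_k,X_k')^2\le\sum_{j=k}^{l-1}\chi(D+j)^2\qquad(0\le k<l). \tag{7}$$
Indeed, it suffices that $\chi(t)^2\ge\chi_1(c_0t)^2+2e^{-c_0t}$. Enlarging $\chi$ again, (6) also gives
$$\mathbb E_x|f(X_n)-f(X_n')|\le\chi(D+n)\quad\text{if }|f|\le1\text{ and }f\text{ has modulus }\varphi. \tag{8}$$

Put $\eta(D)^2=\sum_{j\ge0}\chi(D+j)^2$, so that $\eta(D)\to0$ as $D\to\infty$. Take $k=0$ in (7) and $g=1_E-\frac12$ in (4), and approximate events by cylinders. This gives a nondecreasing function $\omega\le1$ with $\omega(0+)=0$ such that
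$$|\mathbb P_x(E)-\mathbb P_{x'}(E)|\le\omega(d(x,x'))\quad\text{for all measurable }E\subset Z^{\mathbb N}. \tag{9}$$

### Step 2. A block inequality

For $\beta\in(0,1]$ put $W=1+\beta\sqrt V$ and
$$[g]=\sup_{x,x'}\frac{|g(x)-g(x')|}{W(x)+W(x')} .$$
Let $[g]_r$ be the same supremum over pairs with $d(x,x')\le r$. The constant $c_g=\inf(g+[g]W)$ satisfies $|g-c_g|\le[g]W$.

Let $u_n=\sup_{f\in\mathcal F}[P^nf]$, so $u_n\le1$. Put $b'=b/(1-a)$ and $B=2+2\sqrt{2b'+1}$. The constant $B$ does not depend on $\beta$.

Let $r=e^{-D}\le1$, and partition $[0,n)$ into integer blocks $[k,l)$. We claim that, for $f\in\mathcal F$,
$$[P^nf]_r\le\sup_{d(x,x')\le r}\mathbb E_x|f(X_n)-f(X_n')|+B\sum_{[k,l)}\Big(\sum_{j=k}^{l-1}\chi(D+j)^2\Big)^{1/2}u_{n-l}. \tag{10}$$

Fix $x,x'$ with $d(x,x')\le r$. Telescoping gives
$$P^nf(x')-\mathbb E_xf(X_n')=\sum_{[k,l)}\mathbb E_x\big[P^{n-k}f(X_k')-P^{n-l}f(X_l')\big].$$
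Condition the term for $[k,l)$ on $z_1,\dots,z_k$, and put $g=P^{n-l}f$. The term is then the difference of the integrals of one function of $l-k$ coordinates, namely $(g-c_g)(X_{l-k}^{X_k'})$, under $\mathbb P_{X_k'}$ and under $\mathbb P_{X_k}$. By (4) and Cauchy–Schwarz, its expectation is in absolute value at most
$$u_{n-l}\,\big(\mathbb E_xH_{l-k}(X_k,X_k')^2\big)^{1/2}\Big[\big(\mathbb E_xP^{l-k}(W^2)(X_k')\big)^{1/2}+\big(\mathbb E_xW^2(X_l')\big)^{1/2}\Big].$$
We have $P^jV\le V+b'$ and $\mathbb E_xV(X_j')\le\mathbb E_x(V(X_j)+d_j)\le V(x)+b'+1$. So the square bracket is at most $BW(x)$. Now (7) gives (10).

### Step 3. From close pairs to all pairs

For every $r>0$ there are $\beta\in(0,1]$, $N\ge1$ and $\gamma\in(0,1)$ such that
$$[P^Ng]\le\gamma\max\{[g],2[g]_r\}\quad\text{for all bounded measurable }g. \tag{11}$$

Put $a_1=\sqrt a$ and $b_1=\sqrt{b'}$, so that $P^N\sqrt V\le a_1\sqrt V+b_1$ for all $N\ge1$. Let $R=4b_1/(1-a_1)$. Take $N$ and $\delta$ from (M) for $R^2$ and $r$, and let $\beta=\min\{1,\delta/(4b_1)\}$.

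Let $M$ be the maximum in (11). Since $W\ge1$,
$$|g(v)-g(v')|\le M\big(W(v)+W(v')-1_{\{d(v,v')\le r\}}\big).$$
Put $s=\sqrt{V(x)}+\sqrt{V(x')}$, so that $W(x)+W(x')=2+\beta s$. Integrate against a coupling of $P^N(x,\cdot)$ and $P^N(x',\cdot)$, using the coupling from (M) when $s\le R$. This gives
$$|P^Ng(x)-P^Ng(x')|\le M\big(2+\beta a_1s+2\beta b_1-\delta1_{\{s\le R\}}\big).$$
If $s\le R$, the bracket is at most $\max\{1-\delta/4,a_1\}(2+\beta s)$. If $s>R$, put $a_2=(1+a_1)/2$. The bracket is then at most
$$2+\beta a_2s\le\frac{2+\beta a_2R}{2+\beta R}\,(2+\beta s).$$
This proves (11).

### Step 4. The invariant measure and part (i)

Choose $D$ with $2B\eta(D)\le1$. Take $\beta,N,\gamma$ from Step 3 for $r=e^{-D}$. Apply (10) with the two blocks $[0,l)$ and $[l,n)$. Its first term tends to $0$ uniformly on $\mathcal F$, by (6) and equicontinuity. By (11), $\bar u=\limsup u_n$ therefore satisfies
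$$\bar u\le\gamma\big(\bar u+2B\eta(D+l)\big).$$
Letting $l\to\infty$ gives $u_n\to0$.

Take $\mathcal F=\mathrm{BL}$. Then $|P^{n+k}f(x)-P^nf(x)|\le u_n(W(x)+P^kW(x))$, and $P^kW(x)$ is bounded in $k$. So $P^n(x,\cdot)$ is Cauchy for $d_{FM}$, which is complete and metrizes weak convergence. Its limit $\mu$ does not depend on $x$, and $\mu V\le b'$ by lower semicontinuity.

For $f\in\mathrm{BL}$ we have $|Pf(x)-Pf(x')|\le a\,d(x,x')+2h(x,x')$, so $Pf$ is continuous. Hence $\mu$ is invariant. It is unique by bounded convergence.

Finally, for a general family $\mathcal F$, we have $|P^nf(x)-\mu f|\le u_n(W(x)+\mu W)$. This proves (i).

### Step 5. The rate

Now $\chi$ is regular. For $n\ge1$, cut $[0,n)$ at all points $2^i$ and $n-2^i$ with $1\le2^i\le n/2$. For a resulting block $[k,l)$, put $m=n-l$ and $j=\min\{k,m\}$. Then:

* $j$ belongs to $J=\{0,1,2,4,8,\dots\}$;
* each value of $j$ occurs for at most two blocks;
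* $l-k\le2j+1$.

Put $\psi(t)=\chi(D+t/4)$ and $C_0=\chi(0)/\chi(1)$. We have $j\le\min\{4k,m\}$ and $4k+m-j\ge k+m+2j\ge n-1$. Log-convexity therefore gives
$$\chi(D+k)\,\psi(m)=\psi(4k)\,\psi(m)\le\psi(j)\,\psi(4k+m-j)\le C_0\,\psi(j)\,\psi(n).$$
Summing over the blocks,
$$\sum_{[k,l)}\sqrt{l-k}\;\chi(D+k)\,\psi(n-l)\le\zeta(D)\,\psi(n),\qquad \zeta(D)=2C_0\sum_{j\in J}\sqrt{2j+1}\;\chi(D+j/4). \tag{12}$$
Condition (1) for $\chi$ gives $\zeta(0)<\infty$. By dominated convergence, $\zeta(D)\to0$. Fix $D$ with $B\zeta(D)\le\frac14$, and then take $\beta,N,\gamma$ from Step 3 for $r=e^{-D}$.

Define $\psi_1(0)=\psi(0)$ and
$$\frac{\psi_1(n+1)}{\psi_1(n)}=\max\Big\{\frac{\psi(n+1)}{\psi(n)},\ \gamma^{1/N}\Big\}.$$
Then $\psi_1/\psi$ is nondecreasing and at least $1$, and $\gamma\psi_1(n)\le\psi_1(n+N)$. In particular, (12) also holds with $\psi_1$ in place of $\psi$.

Choose $K\ge4$ with $u_m\le K\psi_1(m)$ for $m\le N$. Suppose this bound holds for all $m<n+N$, where $n\ge1$. By (8), (10) and (12),
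$$[P^nf]_r\le\psi_1(n)+\tfrac14K\psi_1(n)\le\tfrac12K\psi_1(n).$$
By (11), $u_{n+N}\le\gamma K\psi_1(n)\le K\psi_1(n+N)$. By induction, $u_n\le K\psi_1(n)$ for all $n$.

The ratios $\psi(n+1)/\psi(n)$ are nondecreasing. So either $\psi_1(n)=\psi(0)\gamma^{n/N}$ for all $n$, or $\psi_1/\psi$ is eventually constant. In both cases $\psi_1$ is bounded by an enlargement of $\varphi$. This proves (ii).

### Step 6. Limit theorems

By (R1),
$$\mathbb E_x\sup_n|\Sigma_n^x-\Sigma_n^{x'}|\le C_A\,d(x,x')/(1-a). \tag{13}$$
The Markov chain $(X_k,z_{k+1})$ has the unique invariant law $\mu(dx)p(x,z)dz$, so its stationary version is ergodic.

Let $G(x)=\mathbb P_x(\Sigma_n^x/n\to0)$. Birkhoff's theorem gives $\mu G=1$. Also $PG=G$, and $G$ is uniformly continuous by (9) and (13). Part (i) gives $G\equiv1$.

For the second claim we use the theorem of Peligrad and Utev [15]. It states that a stationary ergodic sequence $(U_k)$ of centred square-integrable variables satisfies the functional central limit theorem if
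$$\sum_nn^{-3/2}\,\|\mathbb E(U_1+\dots+U_n\mid U_k,\ k\le0)\|_2<\infty .$$
The function $\bar A$ has an enlargement of $\varphi$ as modulus. So (ii) gives $\|P^k\bar A-\mu\bar A\|_{L^2(\mu)}\le C\varphi(ck)$. For $U_k=A(X_{k-1},z_k)-\mu\bar A$, the series is thus at most $C\sum_nn^{-3/2}\sum_{k<n}\varphi(ck)$, which is finite by (1). This proves the claim for the initial law $\mu$.

Let $\Phi$ be bounded and Lipschitz on $C[0,1]$. Let $g_n(x)$ be the $\mathbb P_x$-expectation of $\Phi$ at the polygonal path through the points $(k/n,\Sigma_k^x/\sqrt n)$. The family $\{g_n\}$ is uniformly equicontinuous by (9) and (13). Since $A$ is bounded, $|g_n-P^lg_n|\le Cl/\sqrt n$. By (i), for every $l$,
$$\limsup_n|g_n(x)-\mu g_n|\le\varepsilon_l\sqrt{1+V(x)}.$$
Letting $l\to\infty$ proves (iii). ∎

## 4. Proof of Theorem 1

Put $\Lambda_x(t)=\int_0^t\lambda(S_ux)\,du$. When $x$ has mode $i$, write $\alpha=\alpha_i$ and $k_x(t)=\lambda(S_tx)-\alpha-\kappa\ge0$.

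### 4.1 The chain

The chain is a random iteration with
$$z=(t,\xi),\qquad F(x,z)=w_\xi(S_tx),\qquad p(x,z)=e^{-\Lambda_x(t)}q(S_tx,\xi).$$

**(R1).** By (H1), the contraction factor is at most
$$\int_0^\infty e^{\alpha t-\Lambda_x(t)}k_x(t)\,dt=1-\kappa\int_0^\infty e^{\alpha t-\Lambda_x(t)}dt\le1-\frac{\kappa}{\lambda_1-\alpha}.$$
Choose $a\in(0,1)$ bounding this for all modes.

**(R2).** Let $v_i(t)=V(S_tx_i^*)$. Splitting $[0,t]$ into unit intervals gives $v_i(t)\le C(1+t)e^{t\max(\alpha,0)}$. Also $d(S_tx,o_i(t))\le e^{\alpha t}V(x)+v_i(t)$. By (H1) and the triangle inequality,
$$\int V(w_\xi S_tx)\,q(S_tx,\xi)\,d\xi\le k_x(t)e^{\alpha t}V(x)+b_x(t), \tag{14}$$
where
$$b_x(t)=(\lambda_1-\alpha)v_i(t)+\int V(w_\xi o_i(t))\,q(S_tx,\xi)\,d\xi .$$
We have $\Lambda_x(t)\ge t\max\{\lambda_0,\alpha+\kappa\}$. Together with (H2), this shows that $\int_0^\infty e^{-\Lambda_x(t)}b_x(t)\,dt$ is bounded by a constant $b>0$. Hence $PV\le aV+b$.

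**(R3).** Let $\Delta(u)=\|\sqrt{q(S_ux,\cdot)}-\sqrt{q(S_ux',\cdot)}\|_2^2\le2\lambda_1$. Then
$$\int\sqrt{q(S_ux,\xi)\,q(S_ux',\xi)}\,d\xi=\tfrac12\big(\lambda(S_ux)+\lambda(S_ux')-\Delta(u)\big).$$
Integrating against $e^{-(\Lambda_x(u)+\Lambda_{x'}(u))/2}du$ yields
$$h(x,x')^2=\int_0^\infty e^{-(\Lambda_x(u)+\Lambda_{x'}(u))/2}\,\Delta(u)\,du .$$
Let $d(x,x')\le e^{-t}$ and $\bar\alpha=1+\max_i|\alpha_i|$. For $u\le t/(2\bar\alpha)$ we have $d(S_ux,S_ux')\le e^{-t/2}$. So
$$h(x,x')^2\le\lambda_0^{-1}\big(\varphi(t/2)^2+2\lambda_1e^{-\lambda_0t/(2\bar\alpha)}\big).$$
Thus (R3) holds with an enlargement $\varphi_1$ of $\varphi$.

Under (M), Proposition 4 now gives all the assertions about the chain. The strong law extends from $\mathrm{BL}$ to bounded continuous functions, because $\mathrm{BL}$ contains a countable convergence-determining class. The converse in (a) follows from (3). From now on we assume (M).

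### 4.2 The process at integer times

Let $X^x(t)$ be the path from $x$ determined by the waiting times and marks $(z_k)$. We claim that, for some constant $b_*$,
$$\mathbb E_x\,d(X^x(T),X^{x'}(T))\le e^{-\kappa T}d(x,x')\qquad(T\ge0), \tag{15}$$
$$P_TV\le e^{-\kappa T}V+b_*\qquad(0\le T\le1). \tag{16}$$
Both rest on the identity
$$e^{\alpha T-\Lambda_x(T)}+\int_0^Te^{\alpha t-\Lambda_x(t)}k_x(t)\,e^{-\kappa(T-t)}\,dt=e^{-\kappa T}. \tag{17}$$

We prove the bounds for the expectations restricted to $\{T<\tau_n\}$, by induction on $n$. The case $n=0$ is trivial. For the inductive step, condition on the first jump. For (15), the step is exactly (H1) and (17). For (16), formulas (14) and (17) give the bound
$$e^{-\kappa T}V(x)+\bar v+b+(1-e^{-\lambda_1})b_*,\qquad \bar v=\max_{i,\ t\le1}v_i(t).$$
So $b_*=e^{\lambda_1}(\bar v+b)$ works. Letting $n\to\infty$ proves (15) and (16).

The kernel $P_1$ is itself a random iteration. Its variable $z$ is the finite record of waiting times and marks of the jumps in $[0,1]$. On records with $n$ jumps, the reference measure is $(dt\,d\xi)^{\otimes n}$. By (15) and (16), this iteration satisfies (R1) and (R2).

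To check (R3), modify $\mathbb P_x$ and $\mathbb P_{x'}$ so that $z_{k+1}$ is drawn from one fixed density whenever $\tau_k>1$. This does not change the laws of the record. On $\{\tau_n>1\}$, the record is a function of $z_1,\dots,z_n$. Hellinger distance does not increase under restriction or under measurable maps. Apply (5) and let $n\to\infty$. The squared distance between the two laws of the record is then at most
$$\tfrac12\sum_{k\ge0}(\mathbb E_x+\mathbb E_{x'})\big[1_{\{\tau_k\le1\}}\,h(X_k^x,X_k^{x'})^2\big].$$
If $d(x,x')\le e^{-t}$, then $\Pr(d_k>e^{-t/2})\le a^ke^{-t/2}$ under both laws. Also $\sum_k\Pr(\tau_k\le1)\le1+\lambda_1$. So the last display is at most
$$(1+\lambda_1)\,\varphi_1(t/2)^2+2e^{-t/2}/(1-a).$$
Hence $P_1$ satisfies (R3) with an enlargement of $\varphi$.

### 4.3 Transfer of condition (M)

Condition (M) brings two paths close after the same number of jumps, but possibly at different times. The next lemma removes this time shift. The argument is in the spirit of the zero–two law.

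**Lemma 5.** *For every $R$, $\ \sup_{V(x),V(x')\le R}\,d_{FM}(P_t(x,\cdot),P_t(x',\cdot))\to0$ as $t\to\infty$.*

*Proof.* Let $t_k\to\infty$ and $f_k\in\mathrm{BL}$. It suffices to show that, along a subsequence, $P_{t_k}f_k$ converges to a constant uniformly on $\{V\le R\}$.

*A limit function.* Let $\omega$ be the function in (9) for the chain, and put $\varpi(r)=r+2\omega(r)$. For $f\in\mathrm{BL}$, (9) and (15) give
$$|P_tf(x)-P_tf(x')|\le\varpi(d(x,x')).$$
The probability of a jump in $[0,u]$ is at most $\lambda_1u$, so
$$|P_{t+u}f(x)-P_tf(x)|\le2\lambda_1u+\varpi(d(S_ux,x)).$$
The functions $g_k(t,x)=P_{\max(t_k+t,0)}f_k(x)$ are therefore equicontinuous on the separable space $\mathbb R\times\mathsf X$. Pass to a subsequence converging to a function $g$, uniformly on compact sets.

Conditioning on the first $n$ jumps, and using $\mathbb E_x\tau_n\le n/\lambda_0$, we get for $t_k+t>0$
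$$|g_k(t,x)-\mathbb E_xg_k(t-\tau_n,X_n)|\le\frac{2n}{\lambda_0(t_k+t)}. \tag{18}$$
So $g(t,x)=\mathbb E_xg(t-\tau_n,X_n)$, and $g(t-\tau_n,X_n^x)$ is a bounded $\mathbb P_x$-martingale. Put
$$\Psi_t^x=\limsup_ng(t-\tau_n,X_n^x).$$
Then $g(t,x)=\mathbb E_x\Psi_t^x$.

*The limit is constant.* Fix $c\in\mathbb Q$ and let $G(t,x)=\mathbb P_x(\Psi_t^x>c)$. If $d(x,x')<\infty$, then $d(X_n^x,X_n^{x'})\to0$ almost surely under $\mathbb P_x$, so $\Psi_t^x=\Psi_t^{x'}$ almost surely. By (9),
$$|G(t,x)-G(t,x')|\le\omega(d(x,x')).$$

Conditionally on $\tau_1>u$, shortening the first waiting time by $u$ transforms $\mathbb P_x$ into $\mathbb P_{S_ux}$. It also transforms $\Psi_{t+u}^x$ into $\Psi_t^{S_ux}$. Hence
$$|G(t+u,x)-G(t,S_ux)|\le\lambda_1u .$$

Fix $o\in\operatorname{supp}\mu$. By these two bounds there are $r,u_0>0$, independent of $c$, such that for all $t$, all $u\in[0,u_0]$ and all $x$ with $d(x,o)\le r$,
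$$|G(t+u,x)-G(t,x)|\le2\omega(r)+\lambda_1u+\omega(d(S_uo,o))\le\tfrac12 . \tag{19}$$

Now let $x$ be arbitrary. By the Markov property and Lévy's zero–one law,
$$G(t-\tau_n,X_n)\to1_{\{\Psi_t^x>c\}}\qquad\mathbb P_x\text{-a.s.},$$
and likewise with $t+u$ in place of $t$. By the strong law for the chain, $d(X_n,o)\le r$ infinitely often, almost surely. So (19) forces the two limiting indicators to agree.

This holds for all rational $c$, so $\Psi_{t+u}^x=\Psi_t^x$ almost surely. Taking expectations shows that $g$ does not depend on $t$. Then $g=P^ng$, and $g$ is constant by Proposition 4(i).

*Uniformity.* For $M>0$ put $G_k(x)=\sup_{0\le t\le M}|g_k(-t,x)-g|$. These functions tend to $0$ pointwise. They are bounded by $2$ and satisfy $|G_k(x)-G_k(x')|\le\varpi(d(x,x'))$. By (18) and Proposition 4(i), for $V(x)\le R$,
$$|P_{t_k}f_k(x)-g|\le\frac{2n}{\lambda_0t_k}+\frac{2n}{\lambda_0M}+\mu G_k+\varepsilon_n\sqrt{1+R}.$$
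Here $\varepsilon_n\to0$ does not depend on $k$ or $M$. Let $k\to\infty$, then $M\to\infty$, then $n\to\infty$. ∎

### 4.4 Conclusion

By Lemma 5 and (3), $P_1$ satisfies (M). So Proposition 4 applies to $P_1$. Let $\nu$ be its unique invariant probability. Each $\nu P_t$ is also $P_1$-invariant, so $\nu$ is the unique invariant probability of the semigroup.

For $f\in\mathrm{BL}$ and $t=n+u$ with $0\le u<1$, (16) gives
$$|P_tf(x)-\nu f|\le P_u\big(|P_nf-\nu f|\big)(x)\le\varepsilon_n\sqrt{1+V(x)+b_*}.$$
This proves the convergence in (b). It also proves the rate in (c), because $\varphi(cn)\le C\varphi(ct)$ by log-convexity.

The limit theorems follow from Proposition 4(iii) with $A(x,z)=\int_0^1f(X^x(u))\,du$. This function satisfies the required bound by (15), and $\nu\bar A=\nu f$. The integral $\int_0^tf(X(u))\,du$ differs from the interpolated sums by a bounded amount. The strong law extends to bounded continuous $f$ as in Section 4.1. ∎

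## 5. Proof of Corollary 2

Take $\xi=(\theta,j)$ and put
$$w_\xi(y,i)=(w_\theta(y),j),\qquad q((y,i),\xi)=\lambda(y)\,p_\theta(y)\,\pi_{ij}(w_\theta(y)),$$
$$\rho_i(y,y')=\sup_{t\ge0}e^{-\alpha t}\rho(S_i(t,y),S_i(t,y')).$$
Then $\rho\le\rho_i\le L\rho$, and $S_i(t,\cdot)$ is $e^{\alpha t}$-Lipschitz for $\rho_i$.

**(H1) and (H2).** By (A3), the integral in (H1) is at most $\lambda(y)LL_w\,d(x,x')$. So (H1) holds with $\alpha_i=\alpha$ and with $-\kappa$ equal to the supremum in (2). Condition (A1) gives (H2).

**(H3).** Let $d(x,x')\le e^{-t}$, and change the three factors of $\sqrt q$ one at a time, starting with $\sqrt{\pi_{ij}}$. By (A3) and Markov's inequality,
$$\int\sum_j\Big(\sqrt{\pi_{ij}(w_\theta y)}-\sqrt{\pi_{ij}(w_\theta y')}\Big)^2p_\theta(y)\,d\theta\le|I|\,\varphi(t/2)^2+2L_we^{-t/2}.$$
The other two changes have $L^2$ norms at most $\sqrt{\lambda_1}\,\varphi(t)$ and $\varphi(t)$. So (H3) holds with an enlargement of $\varphi$. Under (A4), the inequality $(\sqrt u-\sqrt v)^2\le|u-v|$ allows $\varphi(t)=Ce^{-t/2}$.

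**(M).** Let $Q((x,x'),\cdot)$ be the image of the measure $(p(x,z)\wedge p(x',z))\,dz$ under $z\mapsto(F(x,z),F(x',z))$, in the notation of Section 4.1. The marginals of $Q^N((x,x'),\cdot)$ are dominated by $P^N(x,\cdot)$ and $P^N(x',\cdot)$. So this measure can be completed to a coupling.

By (A5), $Q$ has mass at least $\delta_1=\lambda_0\delta_p\delta_\pi/\lambda_1$, all of it on pairs of equal mode. If $V(x),V(x')\le R$, then (R2) and Markov's inequality show that $Q$ gives mass at least $\delta_1/2$ to $\{d\le R'\}$, where $R'=4(aR+b)/\delta_1$.

By (2), either $LL_w<1$ or $\alpha<0$. So there are $a_0<1$ and an interval $T\subset[0,\infty)$ of positive length on which $LL_we^{\alpha t}\le a_0$. For $x,x'$ of equal mode, (A5) shows that $Q$ gives mass at least
$$\delta_2=\delta_p\delta_\pi\int_T\lambda_0e^{-\lambda_1t}\,dt$$
to $\{d\le a_0\,d(x,x')\}$. Choose $n$ with $a_0^nR'\le r$. Then (M) holds with $N=n+1$ and $\delta=\delta_1\delta_2^n/2$. ∎

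## 6. Sharpness

### Proof of Theorem 3

Take one mode, the identity semiflow and $\lambda\equiv1$. The states are
$$(k,\sigma,v)\in\{0,1,\dots,\infty\}\times\{\pm1\}^{\mathbb N}\times\{\pm1\}.$$
The distance is the maximum of $e^{-\min(k,k')}1_{\{k\ne k'\}}$, $\ e^{-n(\sigma,\sigma')}$ and $1_{\{v\ne v'\}}$. Here $n(\sigma,\sigma')$ is the length of the common prefix. This space is compact.

For $\xi=(\xi',\xi'')\in\{\pm1\}^2$, let $w_\xi(k,\sigma,v)=(k+1,\xi'\sigma,\xi'')$, where $\xi'\sigma$ denotes concatenation. Put $\varphi(\infty)=0$ and $b_j=\varphi(3^j)-\varphi(3^{j+1})$. Given the state, let $\xi'$ and $\xi''$ be independent with means
$$\varepsilon\varphi(k)\qquad\text{and}\qquad\varepsilon\sum_{j\ge0}b_j\operatorname{sign}(\sigma_1+\dots+\sigma_{3^j}).$$

For states at distance at most $e^{-t}$, each mean changes by at most $2\varepsilon\varphi(t)$. For small $\varepsilon$ we have $q\ge1/16$, and (H3) holds. All the maps contract by the factor $1/e$, and the space is bounded. This gives (H1) and (H2). Condition (M) follows by using one fixed mark $N$ times.

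Let $x$ have $k=0$ and $\sigma\equiv+1$. Let $x'$ have $k=\infty$ and $\sigma\equiv-1$. After $n$ steps the coordinates of $\sigma$ are independent. Their means are at least $\varepsilon\varphi(n)$ when we start from $x$, and at most $0$ when we start from $x'$.

*(a)* Testing with $\sigma_1/2\in\mathrm{BL}$ gives
$$\Delta_n:=d_{FM}(P^n(x,\cdot),P^n(x',\cdot))\ge\varepsilon\varphi(n)/2 .$$
In continuous time, the number $N_t$ of jumps is Poisson with mean $t$ and independent of the chain. The same test function gives the lower bound $\frac\varepsilon2\mathbb E\varphi(N_t)\ge\frac\varepsilon2\varphi(t)$, by convexity.

*(b)* Let $M_N(m)$ be the expected sign of a sum $T_N$ of $N$ independent signs of mean $m$, with $N$ odd. The function $M_N$ is nondecreasing and $M_N(0)=0$. With expectations taken at $m=0$,
$$M_N'(0)=\mathbb E|T_N|\ge(\mathbb ET_N^2)^{3/2}(\mathbb ET_N^4)^{-1/2}\ge\sqrt{N/3}.$$
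The sign of a sum is nondecreasing in each term. Testing with $v/2\in\mathrm{BL}$ therefore gives
$$\Delta_{n+1}\ge\frac\varepsilon2\sum_jb_j\,M_{3^j}(\varepsilon\varphi(n)).$$
By Fatou's lemma,
$$\liminf_n\frac{\Delta_{n+1}}{\varphi(n)}\ge\frac{\varepsilon^2}{2\sqrt3}\sum_j3^{j/2}b_j .$$
Since $\varphi(3^j)=\sum_{l\ge j}b_l$, we have $\sum_j3^{j/2}\varphi(3^j)\le3\sum_l3^{l/2}b_l$. The left side is infinite when (1) fails. So $\Delta_{n+1}/\varphi(n)\to\infty$.

Suppose that $\Delta_n\le C\varphi(cn)$ for all $n$, and fix an integer $K\ge\max\{2,1/c\}$. Then
$$\varphi(Kn)/\varphi(n)\le C\varphi(Kn)/\Delta_{Kn+1}\to0 .$$
The ratio test gives $\sum_jK^{j/2}\varphi(K^j)<\infty$. This implies (1), a contradiction. ∎

### Further remarks

**The exponent $\frac12$.** A positive $g$-function on a finite alphabet is the case $w_\xi(y)=\xi y$, $\ q(y,\xi)=g(\xi y)$, with the identity semiflow. Conditions (H1), (H2) and (M) then hold automatically. Theorem 1 gives the rate $n^{-s}$ and the functional central limit theorem whenever $\operatorname{var}_ng=O(n^{-s})$ with $s>\frac12$.

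For every $p>2$, Berger, Hoffman and Sidoravicius [12] construct a positive $g$ with $(\operatorname{var}_ng)\in\ell^p$ and more than one invariant measure. A nonincreasing $\ell^p$ sequence is $O(n^{-1/p})$. So for every $s<\frac12$, even uniqueness can fail with $\varphi(t)=C(1+t)^{-s}$. The borderline $s=\frac12$ is not settled here; see [11].

**Contraction is needed for the transfer.** On $\mathbb R/\mathbb Z$ take $S_ty=y+t$, $\lambda\equiv1$, and the identity as the only jump map. The chain has a transition density bounded below, so it is exponentially ergodic. The process is a deterministic rotation and does not converge. All our hypotheses hold except that $\kappa=0$. So the question of [1] has a negative answer if no contraction is assumed.
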